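\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,mathtools,amssymb}
\usepackage[margin=1in,includehead]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\Oh{\mathcal{O}}
\let\leq\leqslant
\let\geq\geqslant

\begin{document}

\title[The Erd\H{o}s--P\'osa property of rooted tree minors]
{A bound of optimal order for the Erd\H{o}s--P\'osa property of rooted tree minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a $t$-vertex tree $T$, a graph $G$, and a set $S$ of vertices of $G$.
We show that if $G$ does not have $k$ disjoint $S$-rooted models of $T$, then some set of at most $8t(k-1)$ vertices meets all such models.
This is optimal in both $t$ and $k$, up to the factor $8$.
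It carries the theorem of Dujmovi\'c, Joret, Micek, and Morin on tree minors over to the rooted setting, and sharpens the $\Oh_T(k)$ bound of Claus, Joret, Rambaud, and Robinson.
We also show that the exact bound $t(k-1)$, valid for unrooted trees, fails both for rooted trees and for unrooted forests.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Erd\H{o}s and P\'osa~\cite{EP65}, a graph without $k$ disjoint cycles can be made acyclic by deleting $\Oh(k\log k)$ vertices.
Robertson and Seymour~\cite{RS86} established such a duality between packing and covering for the models of any planar graph $H$, and Cames van Batenburg, Huynh, Joret, and Raymond~\cite{CHJR19} brought the bound down to $\Oh_H(k\log k)$.
For forests the logarithm disappears, as shown by Fiorini, Joret, and Wood~\cite{FJW13}.
Dujmovi\'c, Joret, Micek, and Morin~\cite{DJMM} then found the exact bound $t(k-1)$ for trees on $t$ vertices.
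More generally, for a $t$-vertex forest $F$ whose largest component has $t'$ vertices, they proved that a graph without $k$ disjoint models of $F$ has a set of at most $tk-t'$ vertices meeting all models of $F$.

A \emph{model} of $H$ in $G$ consists of disjoint nonempty connected vertex sets of $G$, called \emph{branch sets}, one for each vertex of $H$, such that the branch sets of adjacent vertices are joined by an edge.
Given $S\subseteq V(G)$, the model is \emph{$S$-rooted} if every branch set meets $S$.
Ordinary minors correspond to $S=V(G)$.
For general $S$, the case $H=K_2$ is already the theorem of Gallai~\cite{Gal61} on $S$-paths, where the bound is $2(k-1)$.
For rooted models of an arbitrary tree $T$, Hodor, La, Micek, and Rambaud~\cite{HLMR} obtained an $\Oh_T(k^2)$ bound.
Claus, Joret, Rambaud, and Robinson~\cite{CJRR} recently improved it to $\Oh_T(k)$; see also~\cite[Section~1.1]{DHM}.
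To our knowledge, no bound linear in both $|V(T)|$ and $k$ was known.
Our main result provides one.

\begin{theorem}\label{thm:tree}
Let $T$ be a $t$-vertex tree, let $k\geq1$, let $G$ be a graph, and let $S\subseteq V(G)$.
If $G$ does not have $k$ disjoint $S$-rooted models of $T$, then some set of at most $8t(k-1)$ vertices meets every $S$-rooted model of $T$ in $G$.
\end{theorem}

\noindent
For all $T$ and $k$ this is within a factor $8$ of the truth, since $t(k-1)$ vertices are needed when $G=K_{tk-1}$ and $S=V(G)$.
The same method handles forests. There it gives the optimal order $tk$ as soon as $k$ is at least the number of components.

\begin{theorem}\label{thm:forest}
Let $F$ be a $t$-vertex forest with $c\geq1$ components, let $k\geq1$, let $G$ be a graph, and let $S\subseteq V(G)$.
If $G$ does not have $k$ disjoint $S$-rooted models of $F$, then some set of at most $16tk+10tc$ vertices meets every $S$-rooted model of $F$ in $G$.
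\end{theorem}

The bounds of~\cite{Gal61} and~\cite{DJMM} suggest that $t(k-1)$ might be the right bound in Theorem~\ref{thm:tree}.
One might equally expect that the bound $tk-t'$ for unrooted forests can be lowered to $t(k-1)$.
Both statements are false, for every $k\geq2$.

\begin{theorem}\label{thm:lower}
Let $k\geq2$.
\begin{enumerate}
\item For every sufficiently large multiple $t$ of $3$, there are a graph $G$ and a set $S\subseteq V(G)$ such that $G$ does not have $k$ disjoint $S$-rooted models of $K_{1,t-1}$, and at least $(t+1)(k-1)$ vertices are needed to meet all such models.
\item There are an integer $t$, a $t$-vertex forest $F$, and a graph $G$ such that $G$ does not have $k$ disjoint models of $F$, and at least $(t+1)(k-1)$ vertices are needed to meet all models of $F$.
\end{enumerate}
\end{theorem}

The forest in~(2) is a tree together with isolated vertices, and it depends on $k$.
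Such a forest has to depend on $k$, because for large $k$ the bound of~\cite{DJMM} does improve to the optimal one.

\begin{proposition}\label{prop:isolated}
Let $F$ be a $t$-vertex forest with an isolated vertex, and let $k\geq t^2$.
If a graph $G$ does not have $k$ disjoint models of $F$, then some set of at most $t(k-1)$ vertices meets every model of $F$ in $G$.
\end{proposition}

We do not know the best constant in Theorem~\ref{thm:tree}, whether the term $10tc$ is needed in Theorem~\ref{thm:forest}, or whether every fixed forest satisfies the unrooted bound $t(k-1)$ for large $k$.

\section{Proofs of the upper bounds}

We write $[n]\coloneqq\{1,\dots,n\}$.
Let $G$ be a graph and let $P,Q\subseteq V(G)$.
A \emph{$P$--$Q$ path} is a path, possibly with a single vertex, that starts in $P$ and ends in $Q$.
A vertex set \emph{separates} $P$ from $Q$ if it meets all $P$--$Q$ paths.
A \emph{$P$--$Q$ linkage} is a set of $|P|$ disjoint $P$--$Q$ paths, and $P$ is \emph{linked} to $Q$ if one exists.
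Each path of such a linkage meets $P$ only in its first vertex.
When working in a subgraph $G'$, we keep writing $S$ for $S\cap V(G')$.

A \emph{separation} of $G$ is a pair $(A,B)$ with $A\cup B=V(G)$ and no edge between $A-B$ and $B-A$.
Its \emph{order} is $|A\cap B|$ and its \emph{interior} is $A-B$.
We write $(A,B)\leq(A',B')$ if $A\subseteq A'$ and $B\supseteq B'$.

We use Menger's theorem, mostly in the following two forms. The second says that the sets of ends of disjoint paths from $P$ are the independent sets of a matroid~\cite{Per68}.
\begin{itemize}
\item[(M1)] If $P$ is not linked to $Q$ in $G$, then $G$ has a separation $(C,E)$ of order less than $|P|$ such that $P\subseteq C$, $Q\subseteq E$, and $C\cap E$ is linked to $Q$ in $G[E]$.
\item[(M2)] If $P$ is linked to $Q$, then the last vertices of any set of disjoint $P$--$Q$ paths are among the last vertices of some $P$--$Q$ linkage.
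\end{itemize}

Here is the plan.
We grow a model of $T$ along nested separations, following Diestel~\cite{Die95} and the rooted version of his argument in~\cite{HLMR}.
As in~\cite{DJMM}, we cut off a piece of the graph as soon as its interior contains a rooted model.
The difficulty is that a model grown in this way still has to be joined to $S$ by $t$ paths, which may run through the whole remaining graph.
We postpone the choice of these paths, and only keep track of the set $R$ of their starting points.
The first lemma shows that the vertices of $S$ left behind either complete many of the postponed paths, or can be cut off cheaply.

An \emph{instance} is a pair $(G,R)$ such that $R$ is linked to $S$ in $G$.
For a separation $(A,B)$ of $G$ with $R\subseteq A$, we always write
\[
W\coloneqq A\cap B,\qquad D\coloneqq S-B,
\]
and we let $y$ be the maximum number of disjoint $R$--$D$ paths in $G[A]$.
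The symbols $W',D',y'$ refer in the same way to $(A',B')$.

\begin{lemma}\label{lem:route}
Let $(G,R)$ be an instance and let $(A,B)$ be a separation of $G$ with $R\subseteq A$.
Then there are $R'\subseteq W$ with $|R'|=|R|-y$ and $Z\subseteq A$ with $|Z|\leq 2y+|W|-|R|$ such that
\begin{enumerate}
\item $G[A]$ has an $R$--$(D\cup R')$ linkage in which every vertex of $R'$ is the last vertex of a path, and
\item $Z$ contains $W-R'$ and separates $D$ from $R\cup B$ in $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Stopping the paths of an $R$--$S$ linkage at their first vertex in $D\cup W$ shows that $R$ is linked to $D\cup W$ in $G[A]$.
By~(M2), there is such a linkage in which at least $y$, and hence exactly $y$, paths end in $D$.
Let $R'\subseteq W$ be the set of last vertices of the other paths. Then~(1) holds.

By Menger's theorem, some set $Y$ of $y$ vertices separates $R$ from $D$ in $G[A]$.
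The $y$ paths ending in $D$ use up all of $Y$, so every vertex of $R'$ is joined to $R$ in $G[A]-Y$.
Let $Z\coloneqq Y\cup(W-R')$, which has at most $2y+|W|-|R|$ vertices.
Suppose that some $D$--$(R\cup B)$ path avoids $Z$, and stop it at its first vertex in $R\cup W$.
The resulting path lies in $G[A]-Y$ and ends in $R\cup R'$.
Thus $D$ is joined to $R$ in $G[A]-Y$, a contradiction.
\end{proof}

Fix a tree $T$ on $t$ vertices.
For an instance $(G,R)$, let $\nu(G,R)$ be the largest $n$ such that $G$ contains $n$ models of $T$ that are $S$-rooted, together with an $R$--$S$ linkage, all pairwise disjoint.
Deleted vertices will be charged to the potential
\[
\Phi(G,R)\coloneqq 3|R|+6t\,\nu(G,R).
\]

\begin{lemma}\label{lem:step}
Let $(G,R)$ be an instance with $V(G)\neq\varnothing$.
Suppose that each subset of $V(G)$ is declared \emph{light} or \emph{heavy}, so that $\varnothing$ is light and subsets of light sets are light.
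Then there are an instance $(G',R')$ with $G'$ an induced subgraph of $G$, a set $Z\subseteq V(G)$, and sets $U\subseteq I\subseteq V(G)-V(G')$ with $U$ light, such that
\begin{enumerate}
\item $|V(G')|+\nu(G',R')<|V(G)|+\nu(G,R)$;
\item $|Z|\leq\Phi(G,R)-\Phi(G',R')$ if $I$ is light, and $|Z|\leq\Phi(G,R)-\Phi(G',R')+2t$ if $I$ is heavy;
\item whenever $X'$ separates $R'$ from $S$ in $G'$, every component of $G-(Z\cup X')$ that meets $S$ avoids $R$ and is contained in $G[U]$ or in $G'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a separation $(A,B)$ \emph{admissible} if $R\subseteq A$ and $W$ is linked to $S$ in $G[B]$.
Call it \emph{good} if, moreover, its interior is light.
In each of three cases below we choose a good separation $(A,B)$, an admissible separation $(A',B')\geq(A,B)$, a set $R'\subseteq W'$, and a set $Z$ such that
\begin{equation}\label{eq:seal}
\text{$Z$ separates $D$ from $R\cup B$, and $Z\supseteq(D'-D)\cup(W'-R')$.}\tag{$\star$}
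\end{equation}
We then put
\[
G'\coloneqq G[(B'-A')\cup R'],\qquad U\coloneqq A-B,\qquad I\coloneqq A'-B'.
\]
The paths starting in $R'$ of a $W'$--$S$ linkage in $G[B']$ lie in $G'$, so $(G',R')$ is an instance.

Let us check that \eqref{eq:seal} implies~(3).
Let $K$ be a component of $G-(Z\cup X')$ that meets $S$.
If $K$ meets $D$, then it avoids $R\cup B$, as required.
Otherwise $K$ meets $S\cap B'$, because $D'-D\subseteq Z$.
Suppose that $K$ also meets $A'$, and take a shortest $A'$--$(S\cap B')$ path in $K$.
Its first vertex is in $W'-Z\subseteq R'$ and its other vertices are in $B'-A'$.
It is therefore an $R'$--$S$ path in $G'-X'$, which is impossible.
Hence $K$ avoids $A'$, so it avoids $R$ and lies in $G'$.
This proves~(3).

Next, we note that
\begin{equation}\label{eq:drop}
\begin{gathered}
\text{if $R'$ is obtained by applying Lemma~\ref{lem:route} to $(A',B')$, then}\\
\nu(G,R)\geq\nu(G',R')\quad\text{and}\quad\Phi(G,R)-\Phi(G',R')\geq3y'.
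\end{gathered}\tag{$\star\star$}
\end{equation}
Indeed, take models and a linkage attaining $\nu(G',R')$.
The models avoid $A'$, and the paths meet $A'$ only in their first vertices.
Appending these paths to those of Lemma~\ref{lem:route}(1) gives an $R$--$S$ linkage disjoint from the models.
The second inequality follows since $|R'|=|R|-y'$.
In this situation, (1) holds provided that $I\neq\varnothing$.

\smallskip
\emph{Case 1: Some good separation $(A,B)$ has nonempty interior and order at most $|R|+y$.}
Let $(A',B')\coloneqq(A,B)$, and take $R'$ and $Z$ from Lemma~\ref{lem:route}.
Then \eqref{eq:seal} holds and $|Z|\leq3y$, so we are done by~\eqref{eq:drop}.

\smallskip
\emph{Case 2: There are a good separation $(A,B)$ and an admissible separation $(A',B')\geq(A,B)$, both of order less than $|R|+t$, such that $A'-B'$ is heavy and $|D'-D|\leq1$.}
Lemma~\ref{lem:route} applied to $(A,B)$ gives a set $Z_0$ of at most $2y+t-1$ vertices that separates $D$ from $R\cup B$.
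Applied to $(A',B')$, it gives a set $R'$ with $|W'-R'|\leq y'+t-1$.
The set $Z\coloneqq Z_0\cup(D'-D)\cup(W'-R')$ satisfies~\eqref{eq:seal}.
Since $A\subseteq A'$ and $D\subseteq D'$, we have $y\leq y'$, and so $|Z|\leq3y'+2t$.
The set $I$ is heavy, hence nonempty, and we are again done by~\eqref{eq:drop}.

\smallskip
\emph{Case 3: Neither of the previous cases applies.}
Call a good separation $(A,B)$ \emph{extreme} if every good separation $(A',B')>(A,B)$ has larger order.
As Case~2 does not apply,
\begin{equation}\label{eq:extreme}
\begin{gathered}
\text{if $(A,B)$ is extreme and of order less than $|R|+t$, then every}\\
\text{admissible $(A',B')>(A,B)$ with $|D'-D|\leq1$ has larger order.}
\end{gathered}\tag{$\star{\star}\star$}
\end{equation}

List the vertices of $T$ as $x_1,\dots,x_t$ so that each vertex other than $x_1$ has exactly one earlier neighbor, and let $T_j\coloneqq T[\{x_1,\dots,x_j\}]$.
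Say that $(A,B)$ \emph{carries} $T_j$ if $|W|=|R|+j$ and $G[A]$ contains a $W$-rooted model of $T_j$ and an $R$--$W$ linkage disjoint from it.
Each branch set and each path then has exactly one vertex in $W$.
We show by induction that, for $j=0,\dots,t$, some extreme separation carries $T_j$.

The separation $(R,V(G))$ is good and carries $T_0$.
Every larger good separation has order greater than $|R|$: this is clear if its interior is empty, and otherwise it holds because Case~1 does not apply.
So $(R,V(G))$ is extreme.

Now let $j<t$ and let $(A,B)$ be an extreme separation carrying $T_j$.
Every $w\in W$ has a neighbor in $B-A$, since otherwise $(A,B-\{w\})$ is an admissible separation contradicting~\eqref{eq:extreme}.
If $j\geq1$, let $w$ be the vertex of $W$ in the branch set of the earlier neighbor of $x_{j+1}$, and let $v\in B-A$ be a neighbor of $w$.
If $j=0$, in which case $(A,B)=(R,V(G))$, let $v$ be any vertex of $B-A$.
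There is one by the above if $R\neq\varnothing$, and because $V(G)\neq\varnothing$ otherwise.
With $\{v\}$ as the new branch set, $(A\cup\{v\},B)$ carries $T_{j+1}$.

Suppose that $W\cup\{v\}$ is not linked to $S$ in $G[B]$, and let $(C,E)$ be the separation of $G[B]$ given by~(M1).
Then $(A\cup C,E)>(A,B)$ is an admissible separation of order at most $|W|$ with $S-E=D$, contrary to~\eqref{eq:extreme}.
Thus $(A\cup\{v\},B)$ is admissible. It is good, as its interior is $A-B$.

Choose $(A',B')\geq(A\cup\{v\},B)$ maximal among the good separations of order at most $|W|+1$.
It is extreme.
Suppose that $W\cup\{v\}$ is not linked to $W'$ in $G[A'\cap B]$, and let $(C,E)$ be the separation of this graph given by~(M1).
Then $(A\cup C,E\cup B')>(A,B)$ is a separation of $G$ whose two sides intersect in $C\cap E$, so its order is at most $|W|$.
Its interior is contained in $A'-B'$, and hence is light.
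It is admissible, since a $(C\cap E)$--$W'$ linkage in $G[E]$ can be continued along a $W'$--$S$ linkage in $G[B']$.
This contradicts the fact that $(A,B)$ is extreme.
So $G[A'\cap B]$ has a $(W\cup\{v\})$--$W'$ linkage, and in particular $|W'|=|W|+1$.
Extending the branch sets and the paths along this linkage shows that $(A',B')$ carries $T_{j+1}$.
The induction is complete.

Finally, let $(A,B)$ be a good separation carrying $T_t=T$.
Put $(A',B')\coloneqq(A,B)$ and $R'\coloneqq W$, and take only the set $Z$ from Lemma~\ref{lem:route}.
Then \eqref{eq:seal} holds.
We have $y=0$ if the interior is empty, and $y<t$ otherwise because Case~1 does not apply.
Hence $|Z|\leq2y+t\leq3t$.
Any $W$--$S$ linkage in $G'=G[B]$ extends the model and the linkage in $G[A]$ to an $S$-rooted model of $T$ and an $R$--$S$ linkage disjoint from it.
Therefore $\nu(G,R)\geq\nu(G',R')+1$, which gives~(1).
As $|R'|=|R|+t$, we get $\Phi(G,R)-\Phi(G',R')\geq6t-3t\geq|Z|$, which gives~(2).
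\end{proof}

Both theorems are obtained by iterating this lemma.
Start from $(G_1,R_1)\coloneqq(G,\varnothing)$.
In round $r$, choose which sets are light, and apply Lemma~\ref{lem:step} to $(G_r,R_r)$ to obtain $(G_{r+1},R_{r+1})$, $Z_r$, $U_r$, and $I_r$.
By~(1), we eventually reach a graph with no vertices, and then we stop.
The sets $I_r$ are pairwise disjoint.

Let $X_r\coloneqq\bigcup_{s\geq r}Z_s$.
By~(3) and backward induction on $r$, the set $X_r$ separates $R_r$ from $S$ in $G_r$, and every component of $G_r-X_r$ that meets $S$ lies in $G[U_s]$ for some $s\geq r$.
Let $X\coloneqq X_1$, and let $h$ be the number of rounds $r$ in which $I_r$ is heavy.
Summing~(2) over all rounds, we conclude that
\begin{equation}\label{eq:output}
\begin{gathered}
|X|\leq6t\,\nu(G,\varnothing)+2th,\quad\text{and}\\
\text{every connected subgraph of $G-X$ that meets $S$ lies in some $G[U_r]$.}
\end{gathered}\tag{$\dagger$}
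\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
In every round, declare $U$ light if $G[U]$ has no $S$-rooted model of $T$.
By assumption $\nu(G,\varnothing)\leq k-1$, and also $h\leq k-1$ because the sets $I_r$ are disjoint.
By~\eqref{eq:output}, we have $|X|\leq8t(k-1)$.
Since every $U_r$ is light, $G-X$ has no $S$-rooted model of $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forest}]
Let $T$ be a tree obtained from $F$ by adding edges, so that $\nu(G,\varnothing)\leq k-1$.
Let $F_1,\dots,F_c$ be the components of $F$.
Put $t_i\coloneqq|V(F_i)|$ and $n_i\coloneqq\lceil t/t_i\rceil$, and let $\nu_i(U)$ be the maximum number of disjoint $S$-rooted models of $F_i$ in $G[U]$.

During the iteration we collect disjoint $S$-rooted models of the components.
An index $i$ is \emph{active} as long as fewer than $k$ models of $F_i$ have been collected.
By assumption, some index $p$ remains active throughout.
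In round $r$, declare $U$ light if $\nu_i(U)<n_i$ for every active $i$.
Once $I_r$ is known, let $m_r$ be the maximum of $t_i\min\{\nu_i(I_r),n_i\}$ over all active $i$.
For one active $i$ attaining the maximum, collect $\min\{\nu_i(I_r),n_i\}$ disjoint $S$-rooted models of $F_i$ in $G[I_r]$.

In total, at most $k-1+n_i$ models of $F_i$ are collected.
As $t_i(n_i-1)\leq t$, this yields
\[
\sum_r m_r\leq\sum_{i\in[c]}t_i(k-1+n_i)\leq t(k+c).
\]
If $I_r$ is heavy then $m_r\geq t$, so $th\leq\sum_r m_r$.
Since $U_r$ is a light subset of $I_r$, we have $t_p\,\nu_p(U_r)\leq m_r$.
By Theorem~\ref{thm:tree}, some set of at most $8m_r$ vertices meets all $S$-rooted models of $F_p$ in $G[U_r]$.
Add these sets to $X$.
By~\eqref{eq:output}, the resulting set meets all $S$-rooted models of $F_p$ in $G$, and hence all those of $F$.
Its size is at most $6t(k-1)+10\sum_rm_r\leq16tk+10tc$.
\end{proof}

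The proposition does not use the lemmas above, only the bound of~\cite{DJMM} for forests.

\begin{proof}[Proof of Proposition~\ref{prop:isolated}]
Suppose that $G-X$ has an $F$ minor whenever $|X|\leq t(k-1)$. In particular, $|V(G)|\geq tk$.
We find $k$ disjoint models of $F$.
This is immediate if $F$ has no edges.
Otherwise, let $F'$ be obtained from $F$ by deleting its $m\geq1$ isolated vertices.
Choose $j\leq k-1$ disjoint subgraphs of $G$ isomorphic to $F'$, with $j$ maximum, and let $P$ be the set of their vertices.
If $j=k-1$, then $P$ and any $m(k-1)$ further vertices form $k-1$ copies of $F$ on $t(k-1)$ vertices, and the rest of $G$ provides one more model.

So let $j<k-1$.
Then $G-P$ has no subgraph isomorphic to $F'$, so each of its nonempty subgraphs has a vertex of degree less than $t$.
Starting from $G-P$, we repeat $t$ times the following step: pick such a vertex and delete it together with its neighbors.
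This is possible since $G-P$ has at least $km\geq t^2$ vertices.
Let $J$ be the set of the $t$ picked vertices, and let $Y\subseteq V(G)-P$ be a set of exactly $km$ vertices that contains all deleted vertices.
The vertices of $J$ are isolated in $G-P-(Y-J)$.

If $G-P-Y$ has $k-j$ disjoint models of $F'$, we are done, using $Y$ for the isolated vertices.
Otherwise, by~\cite{DJMM}, there is a set $X'$ of at most $(t-m)(k-j)$ vertices such that $G-P-Y-X'$ has no $F'$ minor.
Let $X\coloneqq P\cup(Y-J)\cup X'$.
Since $F'$ has no isolated vertex, $G-X$ has no $F'$ minor either.
But $|X|\leq(t-m)k+km-t=t(k-1)$, a contradiction.
\end{proof}

\section{Proofs of the lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(1)]
It suffices to treat $k=2$, as one can then take $k-1$ disjoint copies of the graph.
Let $t=3q$, and let $S$ be the union of disjoint sets $S_1,S_2,S_3$ of size $2q$.
Join any two vertices from different sets independently with probability $1/5$.
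With probability tending to $1$ as $q\to\infty$:
\begin{itemize}
\item[(a)] each vertex of $S_i$ has fewer than $q$ neighbors in $S-S_i$;
\item[(b)] any two vertices of $S_i$ together have at least $7q/5$ neighbors in $S-S_i$;
\item[(c)] for $i\neq j$, any subsets of $S_i$ and of $S_j$ with at least $q/10$ vertices each are joined by an edge.
\end{itemize}
Indeed, the numbers in (a) and (b) are binomial with means $4q/5$ and $36q/25$, so Chernoff's inequality and the union bound apply, while (c) fails with probability at most $3\cdot2^{4q}(4/5)^{q^2/100}$.
Fix such an outcome.
To obtain $G$, add a triangle $z_1z_2z_3$ on three new vertices, and turn each $S_i\cup\{z_i\}$ into a clique.

Suppose that $G$ has two disjoint $S$-rooted models of $K_{1,t-1}$.
Since $|S|=2t$, every branch set has exactly one vertex in $S$.
One of the two models lies in $G[S\cup\{z_i\}]$ for some $i$.
The neighborhood of $z_i$ in this graph is a clique, so $z_i$ can be omitted from the model.
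Thus $G[S]$ has a vertex of degree at least $t-1$.
However, by~(a) its degrees are at most $(2q-1)+(q-1)=t-2$, a contradiction.

Now let $|X|\leq t$. We find an $S$-rooted model of $K_{1,t-1}$ in $G-X$.
Put $x\coloneqq|X\cap\{z_1,z_2,z_3\}|$, $S'\coloneqq S-X$, and $S_i'\coloneqq S_i-X$, so that $|S'|\geq t+x$.
We need a \emph{center}, that is, a connected set in $G-X$ that meets $S'$ and is adjacent to at least $t-1$ other vertices of $S'$.

We first observe that if $|S_i'|\geq2$, then $S_i'$ has at least $q/5$ neighbors in $S'-S_i'$.
If $|S_i'|\leq q/5$, then $|S'-S_i'|\geq14q/5$, so $X$ contains at most $6q/5$ vertices of $S-S_i$, and (b) applies.
If $|S_i'|>q/5$, choose $j\neq i$ with $|S_j'|\geq q/2$. By~(c), fewer than $q/10$ vertices of $S_j'$ have no neighbor in $S_i'$.

If $x=0$, then the triangle together with any vertex of $S'$ is a center.

Suppose that $x=1$, say $z_1\in X$.
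If $|S_1'|\leq1$, then $|S_2'\cup S_3'|\geq t$, so $z_2$, $z_3$, and any vertex of $S_2'\cup S_3'$ form a center.
Otherwise, by the observation, there is an edge $ss'$ with $s\in S_1'$ and $s'\in S_2'\cup S_3'$, and $\{s,s',z_2,z_3\}$ is a center.

Suppose finally that $x\geq2$.
We may assume $|S_1'|\leq|S_2'|\leq|S_3'|$, which implies $|S_2'|\geq q/2$.
If $|S_1'|\leq1$, then (c) gives an edge between $S_2'$ and $S_3'$, and its ends form a center.
Otherwise, one of $S_2'$ and $S_3'$ contains at least $q/10$ neighbors of $S_1'$, and by~(c) one of these has a neighbor in the other set.
We obtain a three-vertex path meeting $S_1'$, $S_2'$, and $S_3'$, and its vertex set is a center.
\end{proof}

For the second part, we need a tree that is not a subgraph of the host graph, yet appears after a single contraction inside every large vertex set.

\begin{lemma}\label{lem:contraction}
For every $k\geq2$ there are a tree $T$ and a nonempty graph $H$ such that $H$ has no subgraph isomorphic to $T$, but every set of at least $|V(H)|/k$ vertices of $H$ contains a model of $T$ with $|V(T)|+1$ vertices.
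\end{lemma}

\begin{proof}
Let $p\coloneqq2k$, $L\coloneqq2p^2$, $M\coloneqq p^3$, $C\coloneqq6pL^2$, and $\lambda\coloneqq pC^p$.
For $j\in[p]$, let
\[
d_j\coloneqq\lambda^{M-2j},\qquad w_j\coloneqq\lambda^{j^2},\qquad\Delta_j\coloneqq C\lambda^{M-j}.
\]
Let $Q_h$ be the complete $\Delta_h$-ary tree of height $h$, which has $\Delta_h^h$ leaves.
Let $T$ be obtained from $Q_1,\dots,Q_p$ by identifying their roots.

Let $H_j$ be the graph on $[L(d_j+1)]^p\times[Lw_j]$ in which two vertices are adjacent if they differ in exactly one of the first $p$ coordinates, regardless of the last one.
A \emph{line} is a set obtained by fixing all but one of the $p+1$ coordinates.
A \emph{cell} is a line whose free coordinate is the last one.
The graph $H$ has $p$ \emph{layers}.
Layer $j$ is a disjoint union of copies of $H_j$, and the numbers of copies are chosen so that all layers have the same number $n\geq1$ of vertices.
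To complete $H$, partition its vertices into $n$ sets with one vertex from each layer, and turn these sets into cliques.

Suppose that $T$ is a subgraph of $H$, with its root $u$ in layer $h$.
Then at least $\Delta_h^h$ vertices are ends of walks of length $h$ from $u$.
The number of vertices reached by such walks within layer $h$ is at most
\[
(2pLd_h)^h\,Lw_h\leq(2pL^2)^h\lambda^{(M-h)h}.
\]
The maximum degree of $H$ is at most $3pL^2\lambda^{M+p^2}$.
So the number of such walks that use an edge between layers is at most
\[
hp\,\bigl(3pL^2\lambda^{M+p^2}\bigr)^{h-1}\leq(3pL^2)^h\lambda^{(M-h)h},
\]
where we used $p^2(h-1)+h^2\leq M$.
The two bounds add up to less than $C^h\lambda^{(M-h)h}=\Delta_h^h$, a contradiction.

Now let $Y$ be a set of at least $|V(H)|/k=2n$ vertices.
As long as $Y$ contains a positive fraction smaller than $1/L$ of some line, remove the vertices of that line from $Y$.
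Each line is treated at most once, so at most $(p+1)pn/L<n$ vertices are removed.
Hence the remaining set $Y^*$ contains two vertices $u,v$ of one of the $n$ cliques.
Call a cell \emph{occupied} if it meets $Y^*$.
An occupied cell of layer $j$ contains at least $w_j$ vertices of $Y^*$.
Moreover, for each $r\in[p]$, at least $d_j$ other occupied cells of the same copy of $H_j$ differ from it only in coordinate $r$.

We claim that for every vertex $a\in Y^*$ in layer $j$, the subtree $\bigcup_{h\neq j}Q_h$ of $T$ embeds in the part of $Y^*$ in layer $j$, with its root at $a$.
We first map the nodes to occupied cells.
The root goes to the cell of $a$.
Once a node of $Q_h$ at depth $r-1<h$ has a cell, spread its children as evenly as possible over $d_j$ occupied cells that differ from this cell only in coordinate $r$.
A cell used at depth $r$ differs from the cell of $a$ exactly in the coordinates $1,\dots,r$.
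It therefore determines both $r$ and the cell of the parent.
Thus the cell of $a$ receives only the root, and the number of nodes of $Q_h$ in any other cell is at most
\[
\lceil\Delta_h/d_j\rceil^h\leq C^p\max\bigl\{1,\lambda^{(2j-h)h}\bigr\}\leq C^p\lambda^{j^2-1}=w_j/p,
\]
because $(2j-h)h=j^2-(j-h)^2$ and $h\neq j$.
So no cell receives more than $w_j$ nodes in total, and the nodes can be assigned distinct vertices of $Y^*$ in their cells.
The cells of a node and of its parent are completely joined, which proves the claim.

Let $u$ lie in layer $i$.
By the claim, we can embed $\bigcup_{h\neq i}Q_h$ in this layer with root $u$, and $Q_i$ in the layer of $v$ with root $v$.
Contracting the edge $uv$ yields $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(2)]
Take $T$ and $H$ from Lemma~\ref{lem:contraction}, and let $t\coloneqq|V(H)|-1$, so that $t\geq|V(T)|$.
Let $F$ consist of $T$ and $t-|V(T)|$ isolated vertices.
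Let $G$ be obtained from $k$ disjoint copies of $H$ by deleting one vertex.

Since $T$ is not a subgraph of $G$, every model of $F$ in $G$ has at least $t+1$ vertices.
As $|V(G)|=k(t+1)-1$, there are no $k$ disjoint models.
On the other hand, if $|X|<(t+1)(k-1)$, then $G-X$ has at least $t+1=|V(H)|$ vertices, and at least $|V(H)|/k$ of them lie in a single copy of $H$.
Hence $G-X$ has a model of $T$ with $|V(T)|+1$ vertices.
At least $t-|V(T)|$ further vertices remain, and they complete it to a model of $F$.
\end{proof}

\begin{thebibliography}{DJMM24}

\bibitem[CHJR19]{CHJR19}
W.~Cames van Batenburg, T.~Huynh, G.~Joret, and J.-F.~Raymond.
A tight Erd\H{o}s--P\'osa function for planar minors.
\emph{Advances in Combinatorics}, 2019. arXiv:1807.04969.

\bibitem[CJRR26]{CJRR}
Q.~Claus, G.~Joret, C.~Rambaud, and E.~Robinson.
Erd\H{o}s--P\'osa property of rooted tree minors.
Preprint, 2026.

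\bibitem[DHM$^+$26]{DHM}
M.~Dumas, J.~Hodor, T.~Mazur, P.~Micek, C.~Rambaud, and G.~Stamoulis.
Invitation to torso parameters of annotated graphs.
arXiv:2610.25905, 2026.

\bibitem[Die95]{Die95}
R.~Diestel.
Graph minors I: A short proof of the path-width theorem.
\emph{Combin. Probab. Comput.}, 4:27--30, 1995.

\bibitem[DJMM24]{DJMM}
V.~Dujmovi\'c, G.~Joret, P.~Micek, and P.~Morin.
Tight bound for the Erd\H{o}s--P\'osa property of tree minors.
\emph{Combin. Probab. Comput.}, published online 2024. arXiv:2403.06370.

\bibitem[EP65]{EP65}
P.~Erd\H{o}s and L.~P\'osa.
On independent circuits contained in a graph.
\emph{Canad. J. Math.}, 17:347--352, 1965.

\bibitem[FJW13]{FJW13}
S.~Fiorini, G.~Joret, and D.~R.~Wood.
Excluded forest minors and the Erd\H{o}s--P\'osa property.
\emph{Combin. Probab. Comput.}, 22:700--721, 2013.

\bibitem[Gal61]{Gal61}
T.~Gallai.
Maximum-Minimum S\"atze und verallgemeinerte Faktoren von Graphen.
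\emph{Acta Math. Acad. Sci. Hungar.}, 12:131--173, 1961.

\bibitem[HLMR24]{HLMR}
J.~Hodor, H.~La, P.~Micek, and C.~Rambaud.
Quickly excluding an apex-forest.
arXiv:2404.17306, 2024.

\bibitem[Per68]{Per68}
H.~Perfect.
Applications of Menger's graph theorem.
\emph{J. Math. Anal. Appl.}, 22:96--111, 1968.

\bibitem[RS86]{RS86}
N.~Robertson and P.~D.~Seymour.
Graph minors. V. Excluding a planar graph.
\emph{J. Combin. Theory Ser. B}, 41:92--114, 1986.

\end{thebibliography}

\end{document}
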